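\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ktree}{\kappa_{\mathrm{tree}}}

\title{Outlasting the Censor:\\ Tight Bounds for Proxy Distribution with Insiders and Sybils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proxy lets users reach the Internet past a censor, until an insider who was given its address has it blocked. Mahdian (2010) asked how many proxies are needed to keep every legitimate user connected when $k$ of $n$ users are insiders. The known upper and lower bounds differ by up to a logarithmic factor. We show that the answer is $(1+o(1))\,k\ln(n/k)/\ln\ln(n/k)$ as $n/k\to\infty$. The upper bound is deterministic and the lower bound holds for every randomized distributor.

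We then consider trust networks, where at most $n$ legitimate users lie within distance $D$ of the distributor, and the censor obtains $k$ trust edges and places any number of fake accounts behind them. When $n\ge\binom{D+k}{k}$, the worst-case number of proxies is $\binom{D+k}{k}$ up to a factor $O(k^{3/2}\log n)$. We give bounds that are tight up to constants for fixed $k$, and for trees of fixed depth. In particular, for fixed $k$ and logarithmic depth, $\Theta(\log^k n)$ proxies are necessary and sufficient.
\end{abstract}

\section{Introduction}

Unlisted proxies, such as Tor bridges~\citep{DM06}, are a standard tool for circumventing Internet censorship. They are scarce, so each must be shared by many users. Some of these users work for the censor, and any address they receive may be blocked. The operator sees that a proxy was blocked but not who reported it, and must supply replacements.

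\citet{Mahdian10} formalized this as \emph{dynamic key distribution}, where a key stands for a proxy address. A \emph{distributor} hands keys to $n$ users, of whom at most $k$ are insiders. An \emph{adversary} may at any time \emph{burn} a key held by an insider. The distributor must keep every legitimate user supplied with an unburned key. Let $\kappa(n,k)$ be the number of keys this requires. Mahdian showed
\begin{equation}\label{old:eq}
\Omega\left(\frac{k\log(n/k)}{\log k+\log\log n}\right)\ \le\ \kappa(n,k)\ \le\ O\left(\min\left\{k\log\frac{2n}{k},\ \frac{k^2\log n}{\log\log n}\right\}\right).
\end{equation}
The two sides agree for constant $k$. For $k=\sqrt n$ they only place $\kappa(n,k)$ between the trivial $\Omega(k)$ and $O(k\log n)$. To our knowledge, neither side has been improved.

A bound on the number of insiders is hard to enforce, because accounts are cheap. Many designs therefore admit users by invitation~\citep{Proximax,rBridge,Salmon,Lox}. The censor's scarce resource is then the number $k$ of invitations it obtains from legitimate users. Behind each of them it can create unlimited fake (Sybil) accounts. Mahdian proposed key distribution on such \emph{trust networks} and handled $k=1$, at logarithmic depth, with $O(\log n)$ keys.\footnote{The upper bounds in \eqref{old:eq} are as reported by \citet{TorBricks}. Mahdian's lower bound and his network result are quoted from memory, and Definition~\ref{network:def} may differ from his formulation in details. No proof here relies on these results.} We know of no bounds for $k\ge2$. One might hope that each infiltration costs another $O(\log n)$ keys. We show that it instead multiplies the cost by order $\log n$.

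\subsection*{Contributions and Overview}

\begin{itemize}
\item In Sections~\ref{pool:sec} and~\ref{attack:sec} we close the gap in \eqref{old:eq}, including the leading constant. As $n/k\to\infty$, uniformly in $k$,
\begin{equation}\label{main:eq}
\kappa(n,k)=(1+o(1))\,\frac{k\ln(n/k)}{\ln\ln(n/k)}\ .
\end{equation}
The distributor is deterministic. The lower bound applies even to randomized distributors that succeed only with constant probability. Not knowing $k$ costs at most a constant factor.

\item In Sections~\ref{netattack:sec} and~\ref{netalg:sec} we study $\kappa(n,k,D)$, the worst-case number of keys over directed trust networks with at most $n$ legitimate users, depth $D$, and $k$ edges to the adversary. For $n\ge2$,
\begin{equation}\label{general:eq}
\min\left\{n,\binom{D+k}{k}-1\right\}\ \le\ \kappa(n,k,D)\ \le\ O\left(k^{3/2}\binom{D+k}{k}\log n\right).
\end{equation}
At depth $D=\Theta(\log n)$, the cost is thus polylogarithmic exactly when $k=O(1)$, and is $n^{o(1)}$ exactly when $k=o(\log n)$.

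\item We remove the gap in \eqref{general:eq} in two regimes. For fixed $k$ and $1\le D\le n^{1/(2k)}$,
\begin{equation}\label{fixedk:eq}
\kappa(n,k,D)=\Theta_k\left(D^k+D^{k-1}\frac{\log n}{\log\log n}\right),
\end{equation}
which is $\Theta_k(\log^k n)$ at logarithmic depth. For trees of fixed depth $D$, with $k\ge D$ and $n/k$ at least a large constant, the cost is
\begin{equation}\label{fixedD:eq}
\ktree(n,k,D)=\Theta_D\left(k^D\,\frac{\log(n/k)}{\log\log(n/k)}\right).
\end{equation}
\end{itemize}

Both halves of \eqref{main:eq} work with scores that increase for the users who held a burned key. The distributor uses scores to decide who is taken out of a shared pool of keys. The lower bound uses scores to predict the next burn, which limits how much the distributor can learn from it. On networks the difficulty has a different origin: a single infiltrator can use its fake accounts to impersonate a legitimate community that has itself been infiltrated, and can do so recursively.

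For system design, \eqref{general:eq} and \eqref{fixedD:eq} say that the length of invitation chains matters. A guarantee of service to every legitimate user has a cost polynomial in $k$ when chains are short, and the degree of the polynomial is the chain length.

\section{Related Work}

The closest work is that of \citet{Mahdian10}. Reusing unburned keys to save a $\log\log n$ factor, and bounding the information that burns reveal about a random set of insiders, both go back to that paper. We carry out these two steps without the losses of $k$ and $\log k$ seen in \eqref{old:eq}. TorBricks~\citep{TorBricks} uses $O(k\log n)$ keys without knowing $k$, and also bounds the number of rounds of redistribution, which we do not consider. \citet{Nasr19} take a game-theoretic approach. Proximax, rBridge, Salmon and Lox~\citep{Proximax,rBridge,Salmon,Lox} are systems that combine invitations with reputation. Measuring a Sybil adversary by its number of \emph{attack edges} follows SybilGuard~\citep{SybilGuard}.

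Identifying insiders from leaks of shared information is also the subject of dynamic traitor tracing~\citep{FiatTassa01}. Accusing participants whose accumulated score crosses a threshold is the method of the fingerprinting codes of \citet{Tardos08}. \citet{AhmadianCohen24} use a plain counting form of this rule, with high scorers set aside, in an attack on cardinality sketches. Algorithm~\ref{pool:algo} uses a rule of the same form. The multiplicative scores in our lower bound resemble those of Winnow~\citep{Littlestone88}.

Two of our tools for networks are known. Lemma~\ref{count:lemma} is the argument of \citet{FominVillanger12} for counting connected sets with a small boundary. Theorem~\ref{static:thm} uses the random subgraphs of \citet{WeimannYuster13}, which preserve a short path while avoiding a few faulty edges. We include both proofs.

\section{Preliminaries}\label{prelim:sec}

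\subsection{Key Distribution}

The distributor and the adversary alternate, with the distributor first. In its turn, the distributor may issue new keys and give any keys to any users. Users keep the keys they receive. In its turn, the adversary either stops or burns one unburned key that is held by an adversarial user. The distributor learns only which key was burned. Simultaneous burns can be processed one at a time. A key is \emph{live} until it is burned, and the sequence of burned keys is the \emph{history}.

\begin{definition}[Correct distributor]\label{correct:def}
An instance specifies which sets of legitimate users are \emph{legal}. A distributor is \emph{correct} if the following holds for every outcome of its coins, every legal set $H$, and every history in which each key had a holder outside $H$ when it was burned: after the distributor's turn, every user in $H$ holds a live key. Its \emph{cost} is the expected number of keys issued, in the worst case over $H$ and the adversary's strategy.
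\end{definition}

In the basic problem there are $n$ users, a set is legal if it omits at most $k$ of them, and $\kappa(n,k)$ is the optimal cost. All our upper bounds are deterministic and hold against an adversary that sees everything. All our lower bounds hold for randomized distributors, and use adversaries that are fixed in advance and see only their own keys.

We write $\varphi(r):=\ln(r+16)/\ln\ln(r+16)$. This function is increasing and at least $e$ for $r\ge0$, and $\varphi(2^jr)\le\varphi(r)+j$.

\subsection{Trust Networks}

\begin{definition}[Trust network]\label{network:def}
A trust network is a finite directed graph $G$ with a source $s$ that represents the distributor. The other nodes are the users. Given $n,k,D\ge1$, a set $H\ni s$ is legal if it contains at most $n$ users, each of them is reachable from $s$ by a path of at most $D$ edges inside $H$, and at most $k$ edges leave $H$. These are the \emph{attack edges}. All users outside $H$ are adversarial.
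\end{definition}

The distributor knows $G,n,k,D$. The size of $G$ is unrestricted. We let $\kappa(n,k,D)$ be the supremum over $G$ of the optimal cost, and $\ktree(n,k,D)$ the supremum over trees directed away from $s$.

\begin{lemma}[Few legal sets]\label{count:lemma}
A trust network has at most $\binom{n+k}{k}\le(n+1)^k$ legal sets.
\end{lemma}
\begin{proof}
Given a legal $H$, begin with $s$ accepted. While some out-neighbor of an accepted node is undecided, take the first one in a fixed order, and accept it if it is in $H$ or reject it otherwise. The accepted set ends up equal to $H$. There are at most $n$ acceptances, and at most $k$ rejections since each rejected node is the head of an attack edge. Distinct sets give decision strings of which neither is a prefix of the other. The strings therefore stay distinct when padded to exactly $n$ acceptances and $k$ rejections.
\end{proof}

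\section{Distribution Against $k$ Insiders}\label{pool:sec}

Algorithm~\ref{pool:algo} keeps a pool of $m$ \emph{slots}, each with one live key. User $x$ has an itinerary $\sigma_x\in[m]^L$ and advances along it whenever the key of its slot is burned. A user that reaches the end leaves the pool and gets a private key, which is never replaced.

\begin{algorithm}[h]\caption{\texttt{Pool distributor}}\label{pool:algo}
\DontPrintSemicolon
\KwIn{$k$, $m$, $L$, itineraries $\sigma_x\in[m]^L$}
Issue a key for each slot\;
\lForEach{user $x$}{$C[x]\gets0$; put $x$ in slot $\sigma_x(1)$ and give it that key}
\ForEach{burn of the key of a slot $j$}{
 \lIf{this is burn number $kL+1$ in the pool}{give up}
 Issue a new key for slot $j$\;
 \ForEach{user $x$ that was in slot $j$}{
  $C[x]\gets C[x]+1$\;
  \lIf{$C[x]=L$}{remove $x$ from the pool and give it a new private key}
  \lElse{put $x$ in slot $\sigma_x(C[x]+1)$ and give it that key}
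 }
}
\end{algorithm}

\begin{theorem}[Cost of Algorithm~\ref{pool:algo}]\label{pool:thm}
Let $r=n/k$ be sufficiently large. There are $m$, $L$ and itineraries such that in every execution, with any number of insiders:
\begin{itemize}
\item[(i)] at most $(1+o(1))\,k\ln r/\ln\ln r$ keys are issued, where $o(1)$ depends only on $r$;
\item[(ii)] until the algorithm gives up, every user holds a live key, except those whose private key was burned;
\item[(iii)] the algorithm gives up only if there are more than $k$ insiders.
\end{itemize}
Independent uniform itineraries have these properties with probability at least $1-r^{-k}$.
\end{theorem}

Only an insider's private key can be burned, so this proves the upper bound in \eqref{main:eq}. For smaller $r$, we let Algorithm~\ref{pool:algo} give every user a private key at the start. With this convention, (ii) and (iii) hold for all $n,k$, with $O(k\varphi(n/k))$ keys.

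\paragraph{Analysis Highlights}
The proof is in Appendix~\ref{poolproof:sec}. Each burn in the pool raises the score of an insider, so there are at most $kL$ such burns. The task is to show that few users reach score $L$, however the adversary schedules them. The itinerary of such a user is a subsequence of the sequence of burned slots. A union bound over all such sequences is too weak, since it costs $\log m\ge\log k$ per burn. We cut the sequence into runs of $k$ burns and record only the set of slots in each run. This costs about $\log(m/k)$ per burn.

\begin{remark}[Unknown $k$]
Run Algorithm~\ref{pool:algo} with the guesses $1,2,4,\ldots$, moving to the next guess when it gives up. No guess reaches $2k$. Since $\varphi(2^jr)\le\varphi(r)+j$, the costs sum to $O(k\varphi(n/k))$.
\end{remark}

\section{Attack on General Distributors}\label{attack:sec}

The \emph{current key} of a user is the earliest received of its live keys. The attack in Algorithm~\ref{attack:algo} needs no knowledge of the distributor. We allow a general family of insider sets, for later use with networks.

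\begin{algorithm}[h]\caption{\texttt{Random insider attack}}\label{attack:algo}
\DontPrintSemicolon
\KwIn{a set $U$ of $N$ users, a family $\mathcal S$ of $K$-subsets of $U$}
Draw $S\in\mathcal S$ uniformly\;
\While{some member of $S$ holds a live key}{choose such a member uniformly and burn its current key}
\end{algorithm}

\begin{theorem}[Utility of Algorithm~\ref{attack:algo}]\label{attack:thm}
Fix $\varepsilon\in(0,1)$. Let $r=N/K$ be sufficiently large in terms of $\varepsilon$, and suppose $|\mathcal S|\ge r^K$. Put $M=\lfloor(1-\varepsilon)K\ln r/\ln\ln r\rfloor$. For every distributor, the probability that it issues at most $M$ keys, and that all users in $U\setminus S$ hold live keys after each of its turns, is at most $r^{-\varepsilon K/2}$.
\end{theorem}

Taking $\mathcal S$ to be all $\binom nk\ge(n/k)^k$ sets of $k$ users proves the lower bound in \eqref{main:eq}.

\paragraph{Analysis Highlights}
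The proof is in Appendix~\ref{attackproof:sec}. To end the attack, the distributor must identify $S$, which takes $K\ln r$ nats of information. If the insiders hold mostly distinct keys, the next burned key is one of about $K$ among $M$, and reveals about $\ln(M/K)\approx\ln\ln r$ nats. A burn could reveal up to $\ln M$ nats if many insiders shared a key that the distributor could not predict. We show that this contributes little in total. Such a burn raises the scores of all those insiders sharply, and the product of their scores has an upper bound that does not depend on the distributor.

\section{Attacks on Trust Networks}\label{netattack:sec}

Define ordered trees $\mathcal T(d,j)$ as follows. If $d=0$ or $j=0$, the tree is a single node. Otherwise the root has $j$ children, and the $i$th child is the root of a copy of $\mathcal T(d-1,j-i+1)$.

\begin{lemma}[A long chain of small cuts]\label{chain:lemma}
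The tree $\mathcal T(d,j)$ has $\binom{d+j}{j}$ nodes and depth at most $d$. Every proper prefix of its postorder is closed under taking descendants and is entered by at most $j$ edges.
\end{lemma}
\begin{proof}
We use induction on $d$. The number of nodes is $1+\sum_{i=1}^j\binom{d-1+i}{i}=\binom{d+j}{j}$. A nonempty proper prefix consists of the first $i-1$ child subtrees and a nonempty prefix of the $i$th. If it includes the entire $i$th subtree, it is entered by $i\le j$ edges. Otherwise it is entered by at most $(i-1)+(j-i+1)=j$ edges.
\end{proof}

\begin{theorem}[Sharing keys can be useless]\label{chain:thm}
$\ktree(n,k,D)\ge\min\{n,\binom{D+k}{k}-1\}$.
\end{theorem}
\begin{proof}
Let $b$ be this minimum. Take $\mathcal T(D,k)$ with root $s$, and delete a prefix of the postorder so that $b$ users $v_1,\ldots,v_b$ remain, listed in postorder. By Lemma~\ref{chain:lemma}, each set $H_i=\{v_i,\ldots,v_b,s\}$, for $1\le i\le b+1$, is legal. The adversary controls all $b$ users, and in step $i$ burns a live key of $v_i$. Such a key exists: the earlier burns were of keys held by $v_1,\ldots,v_{i-1}$, so Definition~\ref{correct:def} applies with $H_i$. Hence $b$ distinct keys are burned.
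\end{proof}

The next theorem adds the cost of searching for the insiders. It is proved in Appendix~\ref{netlower:sec}.

\begin{theorem}[Refined lower bounds]\label{refined:thm}
\begin{itemize}
\item[(i)] For fixed $k$, large $n$, and $1\le D\le n^{1/(2k)}$, we have $\ktree(n,k,D)=\Omega_k(D^k+D^{k-1}\varphi(n))$.
\item[(ii)] For fixed $D$, $k\ge D$, and $n/k$ sufficiently large, we have $\ktree(n,k,D)=\Omega_D(k^D\varphi(n/k))$.
\end{itemize}
\end{theorem}

\section{Distribution on Trust Networks}\label{netalg:sec}

\subsection{General Parameters}

The upper bound in \eqref{general:eq} is attained by a distributor that never reacts to burns.

\begin{theorem}[Static distribution]\label{static:thm}
For $n\ge2$, $\kappa(n,k,D)=O\big(k^{3/2}\binom{D+k}{k}\log n\big)$.
\end{theorem}
\begin{proof}
For each of $M$ keys, keep each edge of $G$ independently with probability $p=D/(D+k)$, and give the key to all users reachable from $s$ along kept edges. Fix a legal $H$, a user $x\in H$, and a path to $x$ of length at most $D$ inside $H$. With probability at least $\rho=p^D(1-p)^k$, the path is kept and no attack edge is. In that case $x$ receives the key and no adversarial user does.

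Now $\binom{D+k}{k}\rho$ is the probability of the mode of a binomial distribution with variance at most $k$. By Chebyshev's inequality, at most $4\sqrt k+1$ values carry $3/4$ of its mass. So $\binom{D+k}{k}\rho\ge1/(7\sqrt k)$. By Lemma~\ref{count:lemma} there are fewer than $(n+1)^{k+1}$ pairs $(H,x)$. With $M=\lceil\rho^{-1}(k+1)\ln(n+1)\rceil$, a union bound shows that some outcome works for all pairs.
\end{proof}

\subsection{A Fixed Number of Attack Edges}

To remove the extra logarithm we need a way to locate an attack edge while serving everyone. In the preorder of a tree, the nodes below $k$ edges form at most $k$ intervals. These can contain arbitrarily many adversarial users, so Theorem~\ref{pool:thm} does not apply. We use the following lemma, proved in Appendix~\ref{locate:sec}.

\begin{lemma}[Locating an interval]\label{locate:lemma}
There is a deterministic procedure \textup{\texttt{Locate}} on $N$ linearly ordered users that issues $O(k^3\varphi(N))$ keys in every execution. Until it halts, all $N$ users hold live keys. If it halts, it outputs at most $2k+2$ users. If the adversarial users among the $N$ lie in a union $X$ of at most $k$ intervals, then this output includes a member of $X$.
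\end{lemma}

Algorithm~\ref{serve:algo} branches on which edge is an attack edge. All calls run side by side, each with its own keys.

\begin{algorithm}[h]\caption{\texttt{Serve}$(G',j)$}\label{serve:algo}
\DontPrintSemicolon
$R\gets$ a breadth-first search tree of $G'$ from $s$, truncated at depth $D$\;
\lIf{$j=0$}{give one new key to all users in $R$, and never replace it}
\Else{
Run \texttt{Locate} on the users of $R$ in preorder\;
\If{it halts}{
\lForEach{edge $e$ on a path of $R$ from $s$ to an output user}{start \texttt{Serve}$(G'-e,j-1)$}
}}
\end{algorithm}

\begin{theorem}[Cost of Algorithm~\ref{serve:algo}]\label{serve:thm}
For fixed $k$, $\kappa(n,k,D)=O_k(D^k+D^{k-1}\varphi(n))$.
\end{theorem}
\begin{proof}
Delete from $G$ every user that belongs to no legal set. Legal sets remain legal, and by Lemma~\ref{count:lemma} at most $N=(n+1)^{k+1}$ users remain. Run \texttt{Serve}$(G,k)$.

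Let $H$ be the legitimate set. Say that a call \texttt{Serve}$(G',j)$ is \emph{good} if $G'$ contains all edges inside $H$ and at most $j$ attack edges. The first call is good. In a good call, $R$ contains all of $H$. Let $X$ be the set of users whose path in $R$ uses an attack edge. It is a union of at most $j$ subtrees, hence of at most $j$ intervals, and it contains every adversarial user of $R$. If $j=0$, then $X$ is empty and the key is never burned. If $j>0$, all of $H$ is served until \texttt{Locate} halts. At that point some output user is in $X$, so one of the edges $e$ is an attack edge and the corresponding call is good. By induction on $j$, the distributor is correct.

There are at most $((2k+2)D)^i$ calls at recursion depth $i$. A call at depth $k$ issues one key. Every other call, good or not, issues $O(k^3\varphi(N))=O_k(\varphi(n))$ keys.
\end{proof}

Together with Theorem~\ref{refined:thm}(i), this proves \eqref{fixedk:eq}.

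\subsection{Trees of Fixed Depth}

\begin{theorem}[Nested pools]\label{tree:thm}
$\ktree(n,k,D)=O(Dk^D\varphi(n/k))$.
\end{theorem}
\begin{proof}
We define what it means to \emph{open} a node $v$. If $v$ has depth $D$ or more than $n+k$ children, do nothing. Otherwise run Algorithm~\ref{pool:algo} with parameter $k$, treating the subtree of each child of $v$ as one user and padding with dummy users to $n+k$. When the private key of the subtree of a child $u$ is burned, give $u$ a new key of its own and open $u$. Do this for at most $k$ children of $v$. The distributor begins by opening $s$. At most $k^i$ nodes of depth $i$ are opened, and each of depth less than $D$ costs $O(k\varphi(n/k))$ keys.

A legitimate $v$ has at most $n+k$ children. At most $k$ of their subtrees contain adversarial users, because each such subtree accounts for a different attack edge. So the pool at $v$ never gives up, and at most $k$ of its private keys are burned. Each child subtree is therefore served until its root is opened. All ancestors of a legitimate user $x$ are legitimate. Following the path from $s$, either $x$ is served by the pool of an ancestor, or it has a key of its own, which cannot be burned.
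\end{proof}

Together with Theorem~\ref{refined:thm}(ii), this proves \eqref{fixedD:eq}.

\section{Conclusion}

We determined the asymptotic cost of dynamic key distribution and found that randomization does not improve even its leading constant. On trust networks the cost is governed by $\binom{D+k}{k}$. Several questions remain. When $k$ and $D$ both grow, our bounds differ by a factor $O(k^{3/2}\log n)$, and by more if $n<\binom{D+k}{k}$. We proved the upper bound in \eqref{fixedD:eq} only for trees. Finally, our itineraries come from the probabilistic method, and an explicit construction would be useful.

\appendix

\section{Analysis of the Pool Distributor}\label{poolproof:sec}

We prove Theorem~\ref{pool:thm}. Set
\[
\Lambda=\ln\ln r,\quad \beta=\left\lceil\frac{\ln r}{\Lambda^2}\right\rceil,\quad L=\left\lceil\frac{(1+1/\Lambda)\ln r}{\ln\beta}\right\rceil,\quad m=4\beta k,\quad z=\lceil3\Lambda k\rceil .
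\]
Then $\ln\beta=(1-o(1))\Lambda$ and $L=(1+o(1))\ln r/\Lambda$, while $m$ and $z$ are $o(kL)$.

A \emph{pattern} is a tuple $(J_1,\ldots,J_L)$ of $k$-subsets of $[m]$. An itinerary $\sigma$ \emph{fits} the pattern if there is a nondecreasing $f:[L]\to[L]$ with $\sigma(i)\in J_{f(i)}$ for all $i$.

\begin{lemma}[Good itineraries]\label{good:lemma}
With probability at least $1-r^{-k}$ over independent uniform itineraries, every pattern is fit by the itineraries of fewer than $z$ users.
\end{lemma}
\begin{proof}
There are $\binom{2L-1}{L}\le4^L$ nondecreasing maps. So one itinerary fits a given pattern with probability at most $4^L(k/m)^L=\beta^{-L}\le r^{-1-1/\Lambda}$. The probability that at least $z$ of the $n=rk$ itineraries fit is at most
\[
\left(\frac{en}{z}\,r^{-1-1/\Lambda}\right)^z=\left(\frac{ek}{z}\right)^z r^{-z/\Lambda}\le r^{-3k}.
\]
The number of patterns is $\binom mk^L\le(4e\beta)^{kL}=r^{(1+o(1))k}\le r^{2k}$. A union bound completes the proof.
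\end{proof}

\begin{proof}[Proof of Theorem~\ref{pool:thm}]
Fix itineraries as in Lemma~\ref{good:lemma}. Part (ii) holds by construction. A user leaves a slot only when its key is burned, so the holders of a slot's key are exactly its occupants. Every burn in the pool is therefore of a slot that contains an insider. An insider leaves the pool after being in $L$ burned slots, which gives (iii).

For (i), the algorithm processes at most $kL$ burns in the pool. Cut the sequence of burned slots into $L$ consecutive runs of length at most $k$, and let $J_i$ be a $k$-set containing the slots of run $i$. The itinerary of a user with score $L$ is a subsequence of this sequence, so it fits $(J_1,\ldots,J_L)$. Hence fewer than $z$ private keys are issued. The total is at most $m+kL+z=(1+o(1))k\ln r/\Lambda$.
\end{proof}

\section{Analysis of the Attack on General Distributors}\label{attackproof:sec}

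We prove Theorem~\ref{attack:thm}. By averaging, we may fix the distributor's coins. Number the keys in order of issue. A history $\tau=(j_1,\ldots,j_T)$ then determines which keys each user holds after each turn of the distributor. Let $\Lambda=\ln\ln r$, and take $r$ large enough that $\Lambda\ge1$ and $M\ge K$.

A user in $U$ is \emph{keyless} if it holds no live key after the distributor's turn. A history is \emph{terminal} if it leaves more than $K-K/\Lambda$ users keyless and no proper prefix does. Let $P(\tau\mid S)$ be the probability that the attack with set $S$ begins with $\tau$. Call $(S,\tau)$ a \emph{good pair} if $\tau$ is terminal, $P(\tau\mid S)>0$, at most $M$ keys are issued along $\tau$, and all users that are keyless at any point along $\tau$ belong to $S$.

On the event in the theorem there are at most $M$ burns, and the attack stops only when all of $S$ is keyless. So the execution has a prefix $\tau$, of length $T\le M$, that forms a good pair with $S$. It suffices to bound
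\begin{equation}\label{goal:eq}
\frac1{|\mathcal S|}\sum_{(S,\tau)\text{ good}}P(\tau\mid S)\ .
\end{equation}

\subsection{Scores}

Fix a good pair. Give each user of $U$ an initial weight $w(x)=1$. Before burn $t$, let $p_t(j)$ be the fraction of the total weight carried by users whose current key is $j$. Since $P(\tau\mid S)>0$, we have $p_t(j_t)>0$. At burn $t$, multiply the weight of every user whose current key is $j_t$ by $1+1/(Kp_t(j_t))$. The weights depend on the history alone, and not on $S$.

Let $\lambda_t\ge1$ be the number of members of $S$ whose current key is $j_t$ before burn $t$, and put
\[
g_t=\lambda_t\ln\left(1+\frac1{Kp_t(j_t)}\right).
\]

\begin{lemma}[Total gain]\label{gain:lemma}
$\sum_{t=1}^Tg_t\le K\ln r+M$.
\end{lemma}
\begin{proof}
Each burn multiplies the total weight by exactly $1+1/K$, so the final total $W$ is at most $Ne^{T/K}$. By the inequality of arithmetic and geometric means,
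\[
\sum_tg_t=\sum_{x\in S}\ln w(x)\le K\ln(W/K)\le K\ln r+T\ .\qedhere
\]
\end{proof}

\subsection{Predicting the Burns}

For $j\in[M]$ let $q_t(j)=\frac12(p_t(j)+1/M)$, and let $Q(\tau)=\prod_tq_t(j_t)$. Each $q_t$ depends only on $j_1,\ldots,j_{t-1}$ and has total mass at most $1$. No terminal history is a proper prefix of another. Hence $\sum_\tau Q(\tau)\le1$, where the sum is over the histories that occur in good pairs.

\begin{lemma}[Likelihood ratio]\label{ratio:lemma}
For every good pair,
\[
P(\tau\mid S)\le Q(\tau)\left(\frac{2\Lambda^2M}{K}\right)^M\exp\left(\frac{K\ln r+M}{\Lambda}\right).
\]
\end{lemma}
\begin{proof}
Before burn $t$, at least $K/\Lambda$ members of $S$ hold a live key. So the attack picks $j_t$ with probability $\pi_t\le\Lambda\lambda_t/K$.

If $\lambda_t\le\Lambda$, then $q_t(j_t)\ge1/(2M)$ gives $\pi_t/q_t(j_t)\le2\Lambda^2M/K$.

If $\lambda_t>\Lambda$, put $y=\lambda_t/(Kp_t(j_t))$. The function $\lambda\mapsto\lambda\ln(1+y/\lambda)$ is increasing, so
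\[
g_t=\lambda_t\ln(1+y/\lambda_t)\ge\Lambda\ln(1+y/\Lambda),
\]
and therefore $y\le\Lambda e^{g_t/\Lambda}$. Now $q_t(j_t)\ge p_t(j_t)/2$ gives $\pi_t/q_t(j_t)\le2\Lambda y\le2\Lambda^2e^{g_t/\Lambda}$.

In both cases $\pi_t/q_t(j_t)\le(2\Lambda^2M/K)\,e^{g_t/\Lambda}$. Multiply over the $T\le M$ burns and apply Lemma~\ref{gain:lemma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{attack:thm}]
In a good pair, $\tau$ determines all but at most $K/\Lambda$ members of $S$. We have $\binom Nv\le(eN/u)^u$ whenever $v\le u\le N$, so each $\tau$ occurs in at most $(e\Lambda r)^{K/\Lambda}$ good pairs. By Lemma~\ref{ratio:lemma} and $|\mathcal S|\ge r^K$, the logarithm of \eqref{goal:eq} is at most
\[
M\ln\frac{2\Lambda^2M}{K}+\frac{K\ln r+M}{\Lambda}+\frac K\Lambda\ln(e\Lambda r)-K\ln r\ .
\]
Since $M/K\le\ln r/\Lambda$, the logarithm in the first term is at most $\Lambda+\ln(2\Lambda)$. That term is thus at most $(1-\varepsilon+o(1))K\ln r$. The next two terms are $O(K\ln r/\Lambda)$. The sum is $-(\varepsilon-o(1))K\ln r$ or less, which is at most $-\frac\varepsilon2K\ln r$ for large $r$.
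\end{proof}

\section{Analysis of the Attacks on Trust Networks}\label{netlower:sec}

\begin{proof}[Proof of Theorem~\ref{refined:thm}(i)]
Since $D^k\le n$, Theorem~\ref{chain:thm} gives the bound $D^k/k!$. This suffices when $D\ge\ln n$. Assume $D<\ln n$.

Take $\mathcal T(D-1,k-1)$, with nodes $v_1,\ldots,v_b=s$ in postorder. Here $b=\binom{D+k-2}{k-1}$, so $D^{k-1}/(k-1)!\le b\le D^{k-1}\le\sqrt n$. Attach to each $v_i$ a set $Y_i$ of $n'=\lfloor\sqrt n\rfloor-1$ new leaves. The resulting tree has at most $n$ users and depth at most $D$.

Choose $y_i\in Y_i$ uniformly and independently, and let
\[
A_i=\{y_i\}\cup\bigcup_{h<i}\big(\{v_h\}\cup Y_h\big).
\]
These sets increase with $i$. By Lemma~\ref{chain:lemma}, each is closed under descendants and is entered by at most $(k-1)+1$ edges, so its complement is legal. The adversary controls $A_b$ and works in phases $i=1,\ldots,b$. In phase $i$ it repeatedly burns the current key of $y_i$ until $y_i$ has no live key.

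Up to the end of phase $i$, every burned key had a holder in $A_i$. By Definition~\ref{correct:def}, when the phase ends, $y_i$ is the only user in $Y_i$ without a live key. Given the distributor's coins and the earlier phases, the burns of phase $i$ therefore determine $y_i$.

Let $M=\lceil(\ln n)^k\rceil\ge D^{k-1}\ln n$. If more than $M$ keys are issued with probability above $1/4$, we are done. Otherwise put $\ell=\lfloor\ln(n'/4)/\ln(M+1)\rfloor$. There are at most $(M+1)^\ell\le n'/4$ sequences over $[M]$ of length at most $\ell$. So the probability that at most $M$ keys are issued and phase $i$ has at most $\ell$ burns is at most $1/4$. If at most $M$ keys are issued, every phase ends. Hence each phase has more than $\ell$ burns with probability at least $1/2$. The expected number of keys is at least $b(\ell+1)/2=\Omega_k(D^{k-1}\varphi(n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{refined:thm}(ii)]
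Let $a=\lfloor k/D\rfloor\ge k/(2D)$ and $n'=n-D+1$. Take the complete $a$-ary tree of depth $D-1$ and attach $n'$ leaves to each of its $a^{D-1}$ bottom nodes. Let $U$ be the set of these leaves, and let $\mathcal S$ consist of the sets that contain exactly $a$ leaves of each bottom node. In the notation of Theorem~\ref{attack:thm},
\[
K=a^D,\qquad r=\frac{n'}{a}\ge\frac{D(n-D+1)}{k}\ge\frac nk,\qquad|\mathcal S|=\binom{n'}{a}^{a^{D-1}}\ge r^K .
\]

For $S\in\mathcal S$ and a bottom node $v$, let $H_v$ consist of the path from $s$ to $v$ and the leaves of $v$ outside $S$. It has at most $n$ users, and $(D-1)(a-1)+a\le k$ edges leave it. So $H_v$ is legal, and it is disjoint from $S$.

Let one $H_v$ be the legitimate set, and run Algorithm~\ref{attack:algo}. Every burned key has a holder in $S$, so Definition~\ref{correct:def} applies to all the sets $H_v$ at once. Their union contains $U\setminus S$, and a correct distributor must therefore serve all of $U\setminus S$. By Theorem~\ref{attack:thm} with $\varepsilon=1/2$, it issues at least $K\ln r/(2\ln\ln r)=\Omega_D(k^D\varphi(n/k))$ keys with probability at least $1/2$.
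\end{proof}

\section{Locating an Interval}\label{locate:sec}

We prove Lemma~\ref{locate:lemma}. Identify the users with $0,\ldots,N-1$. Let $m=\lceil\varphi(N)\rceil$, $\ell=\max\{1,\lceil\log_mN\rceil\}=O(\varphi(N))$, and $T=k\ell$. The \emph{digits} of a user are its $\ell$ base-$m$ digits, most significant first, followed by infinitely many zeros. Statements that mention $X$ assume that it is a union of at most $k$ intervals containing all adversarial users. The bounds on the number of keys make no such assumption.

\subsection{The Digit Game}

The \emph{digit game} on an interval $I$ runs the pool of Algorithm~\ref{pool:algo} on the users of $I$, with $m$ slots and with the digits as itineraries. No user is removed. The game ends after $T$ burns, so it issues at most $m+T$ keys.

The \emph{cell} of a nonempty digit string is the set of users of $I$ whose digits begin with that string. It is an interval. Throughout the game, $I$ is partitioned into nonempty cells, and the users of a cell occupy the slot named by the last digit of its string. A burn \emph{hits} every cell in the burned slot, and each hit cell is replaced by the nonempty cells of its one-digit extensions. When the game ends, we \emph{mark} the first user of every cell that was hit.

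\begin{claim}\label{marks:claim}
A completed game marks at least one and fewer than $2^T$ users, and one of them is in $X$.
\end{claim}
\begin{proof}
A burned key has an adversarial holder, so every burn hits a cell. The string of a hit cell is a nonempty subsequence of the sequence of burned slots. This gives the bounds on the number of marks.

Suppose that no mark is in $X$. Then each burn hits a cell that meets $X$ but whose first user is outside $X$. Such a cell contains the left endpoint of one of the intervals of $X$. It also has at least two users, so its string has length at most $\ell-1$. There are at most $k(\ell-1)<T$ such strings and each is hit at most once, a contradiction.
\end{proof}

\subsection{The Procedure}

\texttt{Locate} maintains a partition of the users into intervals, called \emph{blocks}. A block is either \emph{quiet}, meaning that its users share one key issued for that block, or is playing a digit game with its own keys. Burns of keys no longer in use are ignored. Initially there is one quiet block and there are no marks. Marks are permanent.

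To \emph{split} a block, take its median mark $q$. Replace the block by $\{q\}$ and the nonempty parts to the left and right of $q$, each quiet with a new key. The rules are as follows.
\begin{enumerate}
\item When the key of a quiet block is burned, the block becomes \emph{exposed}. If it is a single user, halt and output that user. Otherwise split it if it contains a mark, and start a digit game on it if it does not.
\item When a game ends, place its marks and split its block.
\item Halt as soon as $k+1$ of the blocks exposed so far are pairwise disjoint, or $k+1$ games have ended. Output both endpoints of each of these $k+1$ blocks.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{locate:lemma}]
Every user holds a live key until the procedure halts, and the output has at most $2k+2$ users.

\emph{The output meets $X$.} This is clear for rule 1. For rule 3, we order the blocks as $I_1,\ldots,I_{k+1}$ and find users $q_i\in I_i\cap X$ with $q_i\notin I_j$ whenever $i<j$. For disjoint exposed blocks, take any order and let $q_i$ be an adversarial holder of the burned key. For games, order them by the time they ended, and let $q_i$ be a mark of game $i$ that lies in $X$ (Claim~\ref{marks:claim}). If game $j>i$ was running when game $i$ ended, then $I_i$ and $I_j$ are disjoint. If it started later, then $I_j$ contained no mark at its start. In both cases $q_i\notin I_j$.

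By pigeonhole, some $q_i$ and $q_j$ with $i<j$ lie in the same interval of $X$. This interval has a user inside $I_j$ and a user outside it, so it contains an endpoint of $I_j$.

\emph{The number of keys.} Every block except the first arises by splitting an exposed block. So the exposed blocks form a tree under inclusion. Its leaves are pairwise disjoint, so by rule 3 there are at most $k+1$ of them. At most $k+1$ games end, and the block of an unfinished game is a leaf. Hence at most $2k+2$ games are started, and they issue at most $(2k+2)(m+T)$ keys.

On a path from the root to a leaf, at most $k+2$ blocks start a game. Such a block has fewer than $2^T$ marks when its game ends. A split leaves at most half of the marks in each side part, and a quiet block receives no new marks. So each block that starts a game is followed on the path by at most $T$ blocks that are split without a game, before the next game or a final singleton. The path therefore has at most $(k+2)(T+1)+1$ blocks, and there are $O(k^2T)$ exposed blocks in all. Each creates at most three quiet blocks. The total number of keys is $O(k^2T+km)=O(k^3\varphi(N))$.
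\end{proof}

\end{document}
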